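# Perfect optical cavities: finite-energy bound states in the continuum in dielectric slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an isotropic, lossless dielectric of finite thickness, surrounded by vacuum, can hold a finite amount of electromagnetic energy forever. Every piecewise homogeneous periodic slab, including a plain glass plate, acquires an exact square-integrable solution of the three-dimensional Maxwell equations once suitable, arbitrarily small ellipsoidal inclusions are inserted. The mode can decay like $e^{-w(|x|)}$ if and only if $\int^\infty w(t)t^{-2}dt<\infty$. In contrast, no exponentially localized defect in a periodic slab traps light. We also construct perfect cavities inside an arbitrarily thin cylinder.

## 1. Introduction

Ndangali and Shabanov [1] studied electromagnetic bound states in the radiation continuum of a double array of thin dielectric cylinders, as an analogue of the states of von Neumann and Wigner [2]. Their states are Bloch waves, with finite energy per period but infinite total energy. The von Neumann–Wigner states are square integrable. We ask whether an open dielectric structure of finite thickness can confine light in all three directions with no radiation loss at all.

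### Setting

Write $x=(x',z)\in\mathbb R^2\times\mathbb R$, $u=(E,H)$ and $Mu=(\operatorname{curl}H,\operatorname{curl}E)$. Maxwell's equations at frequency $k>0$ are
$$Mu=kau,\qquad a=\operatorname{diag}(\varepsilon I_3,I_3),\tag{1}$$
in the sense of distributions. A real solution gives the standing wave $(E\cos kt,-H\sin kt)$.

A **slab** is a bounded scalar function $\varepsilon\ge1$ that equals $1$ outside a layer $|z|<h$. A **trapped mode** is a nonzero solution of (1) in $L^2(\mathbb R^3)$. Its frequency is an eigenvalue of the Maxwell operator embedded in the radiation continuum.

Suppose $\varepsilon$ is periodic under a lattice $\Lambda\subset\mathbb R^2$, with dual lattice $\Lambda^*$ and period cell $Q$. Put $Y=Q\times(-h,h)$ and $Z=Q\times\mathbb R$. A field is $\beta$-quasiperiodic if $u(x+j)=e^{i\beta\cdot j}u(x)$ for $j\in\Lambda$.

- A **Bloch wave** is a quasiperiodic solution of (1), with $\beta$ real, that grows at most polynomially in $z$.
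- A **guided mode** is a nonzero Bloch wave in $L^2(Z)$ with $k<\operatorname{dist}(\beta,\Lambda^*)$. Every periodic slab other than vacuum has guided modes (Lemma 2).

We say that $\varepsilon$ has **unique continuation** if solutions of (1) on $\mathbb R^3$ that vanish on an open set vanish identically. This holds for piecewise constant media with piecewise smooth interfaces. Indeed, a solution vanishing on one side of an interface solves a constant-coefficient system across it, and so is analytic there.

A **weight** is a continuous, increasing, concave function $w$ on $[0,\infty)$ with $w(0)=0$ and $w(t)/\log t\to\infty$. Put
$$I(w)=\int_1^\infty w(t)\,t^{-2}\,dt.$$

### Previous results

*Bloch bound states in the continuum.* Rigorous existence results include [3, 4] and, for the full Maxwell system, [5]. Recent work [6] treats robustness. All these states have infinite total energy.

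*Trapped modes.* The rigorous results I know for dielectrics in a homogeneous background are negative. Trapped modes do not exist for bounded scatterers (Rellich [7]), for locally perturbed uniform waveguides (Weder, Hazard [8]), or for certain junctions of such waveguides [9]. Filonov and Klopp [10] excluded them for exactly periodic slabs with sufficiently smooth coefficients.

*Cavity design.* Very high but finite quality factors are obtained by suppressing the Fourier components of a mode inside the light cone [11–14]. Constructions aimed at lossless confinement without a complete band gap pattern the surrounding space as well. Examples are the mode-matched cavity of [15] and the numerical example in a three-dimensional crystal of [16]. The latter paper, from 2026, describes full confinement without a complete gap as an active question.

### New results

**Theorem 1 (perfect cavities).** Let $\varepsilon_0$ be a $\Lambda$-periodic slab with unique continuation and with a guided mode at frequency $k_0$. Let $U$ be a ball in the layer on which $\varepsilon_0$ equals a constant $\varepsilon_{\rm out}$, and let $\varepsilon_{\rm in}\ge1$ be any other constant. Let $w$ be a weight with $I(w)<\infty$, and let $\delta>0$.

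Then there are points $y_1,\dots,y_N\in U$, a radius $\rho<\delta/N$, and real symmetric traceless matrices $C_{j,l}$ ($j\in\Lambda$, $1\le l\le N$) satisfying
$$|C_{j,l}|<\delta,\qquad C_{j,l}=O\big(w(|j|)/|j|\big)\quad(|j|\to\infty),$$
with the following property. The slab equal to $\varepsilon_{\rm in}$ on the disjoint ellipsoids $y_l+j+(I+C_{j,l})B_\rho$, and to $\varepsilon_0$ elsewhere, has a trapped mode $u$ at a frequency $k$ with $|k-k_0|<\delta$. Moreover, for some $\gamma>0$,
$$e^{w(|x'|)+\gamma|z|}\,u\in L^2(\mathbb R^3).$$

Here $B_\rho$ is the ball of radius $\rho$ about $0$. The theorem applies to photonic crystal membranes and to the double array of [1].

It also applies to a homogeneous plate. At every $k_0$ such a plate has a TE mode with horizontal wavenumber $\xi>k_0$, which is guided for $\Lambda=(\pi/\xi)\mathbb Z^2$. Taking $\varepsilon_{\rm in}=1$ and rescaling slightly gives the following.

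**Corollary.** For every permittivity $\varepsilon_c>1$ and every frequency, there is an arbitrarily thin plate of that material, containing small ellipsoidal air bubbles, that has a trapped mode at that frequency.

The next theorem shows that the condition on $w$ is sharp, and that a slowly decaying modulation is necessary.

**Theorem 2 (obstructions).** Let $\varepsilon$ be a slab and let $u\in L^2(\mathbb R^3)$ solve (1). Assume one of the following:

(a) $e^{w(|x'|)}u\in L^2$ for a weight with $I(w)=\infty$;

(b) $\varepsilon-\varepsilon_0=O(e^{-c|x'|})$ for some periodic slab $\varepsilon_0$ and some $c>0$.

Then $u=0$ for $|z|>h$. If $\varepsilon$ has unique continuation, then $u=0$.

Part (a) follows quickly from a theorem of Levinson. Part (b) holds at every frequency and requires no regularity of the coefficients.

By Rellich's theorem a perfect cavity must be unbounded. One unbounded direction is enough.

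**Theorem 3.** Let $k>0$, let $w$ be a weight with $I(w)<\infty$, and fix any circular cylinder about the $z$-axis. There is a smooth bounded $\varepsilon\ge1$, equal to $1$ outside the cylinder, that has a trapped mode at frequency $k$ with $e^{w(|z|)}u\in L^2$.

To my knowledge, Theorems 1 and 3 are the first existence theorems for trapped modes of dielectrics of finite thickness in vacuum. The structures are infinite and finely tuned. No robustness and no bound on the mode volume are claimed.

### Method

We multiply a standing guided mode by a slowly varying envelope, and cancel the error exactly by deforming the inclusions. The envelope idea comes from cavity design [12–14]. Cancelling radiation by a fixed point in shape parameters is in the spirit of Nazarov's work on closed waveguides [17], where there are finitely many channels.

Here a continuum of channels must be cancelled, including all diffraction thresholds. The main step is to show that finitely many inclusions per cell control them all (§§3–4).

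## 2. Bloch waves

Expand a $\beta$-quasiperiodic field into **channels**:
$$u=\sum_{m\in\Lambda^*}u_m(z)e^{i\xi\cdot x'},\qquad \xi=\beta+m.$$
We identify such fields with their restrictions to $Z$, and extend elements of $L^2(Y)$ by zero to $Z$.

Consider $(M-k)u=f$ in one channel. The vertical components satisfy
$$kE_3=i(\xi_1H_2-\xi_2H_1)-f_{E,3},\qquad kH_3=i(\xi_1E_2-\xi_2E_1)-f_{H,3}.\tag{2}$$
Eliminating them leaves a first-order linear ODE for $\tau_m=(E_1,E_2,H_1,H_2)$, with coefficients polynomial in $\xi$. Where $f=0$ we have $u_m''=(|\xi|^2-k^2)u_m$.

If $|\xi|>k$, there is a unique solution in $L^2(\mathbb R)$. It is given by the Fourier multiplier
$$\frac{\hat M(\kappa)+k-k^{-1}\kappa\kappa^T}{\kappa\cdot\kappa-k^2},\qquad\kappa=(\xi,\zeta).\tag{3}$$
Here $\zeta$ is dual to $z$, $\hat M$ is the symbol of $M$, and $\kappa\kappa^T$ acts on both $E$ and $H$. The formula follows from $\hat M^2=\kappa\cdot\kappa-\kappa\kappa^T$ and $\hat M\kappa\kappa^T=0$.

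For a finite set $J\subset\Lambda^*$ put
$$O_J=\{\beta\in\mathbb R^2:\ |\beta+m|>k\text{ for all }m\notin J\}.$$
For $\beta\in O_J$ and $f\in L^2(Y)$, define:

- $Gf$ is the solution of $(M-k)u=f$ given by (3) in the channels $m\notin J$, and vanishing for $z<-h$ in the channels $m\in J$.
- $Tf=(\tau_m(h))_{m\in J}\in\mathbb C^{4|J|}$ is the data of $Gf$ at $z=h$.
- $G^\circ f$ is $Gf$ with the channels in $J$ set to zero for $z>h$. Thus $G^\circ f=Gf$ when $Tf=0$.
- For $c\in\mathbb C^{4|J|}$, $\Phi c$ is the solution of $(M-k)u=0$ with channels only in $J$ and with $\tau_m(-h)=c_m$.

We use three properties of these operators.

**(G1)** The operators $G:L^2(Y)\to L^2(Y)$, $T$ and $\Phi$ are analytic in $(\beta,k)$. Locally in $\beta$, for small $\gamma>0$, $G^\circ$ is analytic as a map into $X_\gamma=\{u:e^{\gamma|z|}u\in L^2(Z)\}$.

Indeed, (3) stays holomorphic and uniformly bounded for $m\notin J$ when $\beta,k,\zeta$ acquire small imaginary parts.

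**(G2)** On $L^2(Y)$ we have $kG=-P+K$, where $0\le P\le I$ and $K$ is compact. Both are norm continuous in $(\beta,k)$.

For $m\notin J$, let $P$ be the compression to the layer of the multiplier $\kappa\kappa^T/|\kappa|^2$. The remainder has symbol $O(|\kappa|^{-1})$, so it is compact. For $m\in J$, let $P$ be the projection on the vertical components. By (2), the remainder is a Volterra operator.

**(G3)** Put $b=a-I\ge0$. Every Bloch wave with $\beta\in O_J$ satisfies $W=kGbW+\Phi c$ for some $c$. Conversely, if $J=\{m:|\beta+m|\le k\}$, any solution of this equation in $L^2(Y)$ extends to a Bloch wave.

This holds because nonzero homogeneous solutions grow exponentially when $|\xi|>k$, and at most linearly when $|\xi|\le k$.

Finally,
$$(I+Pb)^{-1}=I-Pb^{1/2}(I+b^{1/2}Pb^{1/2})^{-1}b^{1/2}.\tag{4}$$
So the adjoint $I+bP$ is also invertible, and $I-kbG$ is Fredholm.

For $\Lambda$-periodic slabs in a fixed layer, write $\varepsilon_n\to\varepsilon_0$ to mean uniformly bounded convergence almost everywhere.

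**Lemma 1 (compactness).** Let $\varepsilon_n\to\varepsilon_0$ and $k_n\to k_0>0$. Let $W_n$ be Bloch waves for $(\varepsilon_n,k_n)$ with $\|W_n\|_{L^2(Y)}=1$. Then a subsequence converges in $L^2(Y)$ to a Bloch wave for $(\varepsilon_0,k_0)$.

*Proof.* We may assume $\beta_n\to\beta$. Take $J=\{m:|\beta+m|\le k_0\}$. For large $n$, (G2) and (G3) give
$$(I+P_nb_n)W_n=K_nb_nW_n+\Phi_nc_n.$$
The $c_n$ are bounded because $\Phi$ is injective. Hence the right side converges along a subsequence. By (4), $(I+P_nb_n)^{-1}$ converges strongly. So $W_n$ converges, and the limit is a Bloch wave by (G3). ∎

**Lemma 2 (guided modes).**

(a) A periodic slab other than vacuum has a guided mode for every $\beta\notin\Lambda^*$.

(b) Suppose $\varepsilon_0$ has a guided mode at $(\beta_0,k_0)$, and let $\varepsilon_n\to\varepsilon_0$ and $\beta_n\to\beta_0$. Then for large $n$, $\varepsilon_n$ has a guided mode at $(\beta_n,k_n)$ with $k_n\to k_0$.

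*Proof.* Take $J=\emptyset$ and $\chi=\varepsilon-1$. By (3), the electric block of $kG$ is $-P_E+K_E$, where $K_E$ is the compression of
$$k^2\,\frac{I-\kappa\kappa^T/|\kappa|^2}{|\kappa|^2-k^2}.$$
Put $S=I+\chi^{1/2}P_E\chi^{1/2}$. Guided modes correspond, through $p=\chi^{1/2}E$, to nonzero solutions of $Sp=\chi^{1/2}K_E\chi^{1/2}p$. So they exist exactly when $1$ is an eigenvalue of the compact nonnegative operator
$$\mathcal B(k)=S^{-1/2}\chi^{1/2}K_E\chi^{1/2}S^{-1/2}.$$
Since $\mathcal B(k)/k^2$ is nondecreasing, the positive ordered eigenvalues are continuous and strictly increasing in $k$.

In (b), $\chi_n^{1/2}$ and $S_n^{-1/2}$ converge strongly, and the compact factor converges in norm. Hence $\mathcal B_n(k)\to\mathcal B(k)$ in norm. The eigenvalue that crosses $1$ at $k_0$ therefore still crosses $1$ nearby.

For (a), note that $\mathcal B(k)\to0$ as $k\to0$. Let $\xi$ be a shortest vector of $\beta+\Lambda^*$, let $e\perp\xi$ be a horizontal unit vector, and put $p=\chi^{1/2}e^{i\xi\cdot x'}e$. Then
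$$\langle K_E\chi^{1/2}p,\chi^{1/2}p\rangle\ge c\,k^2\int\frac{|\hat\chi_0(\zeta)|^2}{\zeta^2+|\xi|^2-k^2}\,d\zeta,$$
where $\chi_0$ is the horizontal mean of $\chi$. Since $\hat\chi_0(0)>0$, this tends to infinity as $k\uparrow|\xi|$. So the top eigenvalue crosses $1$. ∎

## 3. Finitely many inclusions detect every Bloch wave

Fix $\eta\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. For a real symmetric traceless matrix $C$ put
$$V_C(s)=\eta(s)Cs,\qquad\varphi_C=\mathrm{id}+V_C.$$
For small $C$, $\varphi_C$ is a diffeomorphism taking $B_1$ to $(I+C)B_1$.

Pulling back fields by a diffeomorphism $\varphi$, through $E\mapsto D\varphi^TE\circ\varphi$ and likewise for $H$, replaces $a$ in (1) by $(a\circ\varphi)\Theta$. Here $\Theta=\det(D\varphi)D\varphi^{-1}D\varphi^{-T}$ acts on both $E$ and $H$. For $\varphi_C$, this matrix is smooth in $C$ and
$$\Theta_C=I+L_C+O(|C|^2),\qquad L_C=(\operatorname{div}V_C)I-DV_C-DV_C^T.\tag{5}$$
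Put $\sigma=\varepsilon_{\rm in}/\varepsilon_{\rm out}-1$. Then $\sigma>-1$ and $\sigma\neq0$.

**Lemma 3.** Let $\rho_n\to0$ and $k_n\to k_0$. Suppose $u_n$ and $W_n$ solve (1) at frequency $k_n$ in a fixed ball $B$ about $y$, with permittivity $\varepsilon_{\rm in}$ on $y+B_{\rho_n}$ and $\varepsilon_{\rm out}$ elsewhere. Suppose they converge in $L^2(B)$ to $(E,H)$ and $(E',H')$. Then
$$\rho_n^{-3}\int a_nL_C\Big(\frac{x-y}{\rho_n}\Big)u_n\cdot\overline{W_n}\,dx\ \longrightarrow\ \frac{8\pi}{15}\,\varepsilon_{\rm out}\Big(\frac{3\sigma}{3+\sigma}\Big)^2\,E(y)\cdot C\,\overline{E'(y)}.$$

*Proof.* Write $u_n=(E_n,H_n)$, and put
$$\nu_n^2=k_n^2\varepsilon_{\rm out},\qquad \phi_n(x)=\frac{\cos\nu_n|x|}{4\pi|x|},\qquad p_n=\sigma1_{y+B_{\rho_n}}E_n.$$
Then $p_n\to0$ in $L^2$. Therefore
$$u_n^s=\big((\nu_n^2+\nabla\operatorname{div})(\phi_n*p_n),\ k_n\varepsilon_{\rm out}\operatorname{curl}(\phi_n*p_n)\big)$$
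tends to $0$ in $L^2(B)$. The difference $u_n-u_n^s$ solves (1) in $B$ with the constant permittivity $\varepsilon_{\rm out}$. Its components solve Helmholtz equations, so it converges locally uniformly to $(E,H)$.

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^3)^3$ onto gradients, and put $e_n(s)=E_n(y+\rho_ns)$. Rescaling gives, in $L^2(B_2)$,
$$e_n=E(y)+o(1)-\sigma\big(\Pi+o(1)\big)(1_{B_1}e_n),$$
where the second $o(1)$ is in operator norm. Since $\sigma>-1$, the operator $I+\sigma1_{B_1}\Pi1_{B_1}$ is invertible. Hence $e_n\to e$ in $L^2(B_2)$, where $e=E(y)-\sigma\Pi(1_{B_1}e)$.

This is the classical electrostatic field of a dielectric ball in the uniform field $E(y)$. It satisfies $\operatorname{curl}e=0$ and $\operatorname{div}(\varepsilon e)=0$, and it equals $3E(y)/(3+\sigma)$ in $B_1$.

The rescaled magnetic part of $u_n^s$ is $O(\rho_n)$, so $H_n(y+\rho_n\cdot)\to H(y)$ in $L^2(B_2)$. The same conclusions hold for $\overline{W_n}$. Call its limiting electric field $e'$.

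Since $\int L_C=0$, the magnetic fields contribute nothing to the limit. The electric fields contribute $\int\mathcal T:DV_C$, where
$$\mathcal T=\varepsilon\big[(e\cdot e')I-e\otimes e'-e'\otimes e\big].$$
This tensor is divergence free off the unit sphere. On the sphere, with normal $n$, the tangential parts of $e,e'$ and the normal parts of $\varepsilon e,\varepsilon e'$ are continuous. In terms of interior values this gives
$$(\mathcal T_{\rm in}-\mathcal T_{\rm out})n=\varepsilon_{\rm out}\sigma\big[e\cdot e'+\sigma(e\cdot n)(e'\cdot n)\big]n.$$
Now integrate by parts. We have $V_C=Cn$ on the sphere, and
$$\int_{S^2}n\cdot Cn=0,\qquad\int_{S^2}(n\cdot Cn)(e\cdot n)(e'\cdot n)=\frac{8\pi}{15}\,e\cdot Ce'.$$
The formula follows. ∎

**Proposition 4.** Under the hypotheses of Theorem 1, there are a finite-index sublattice $\Lambda'\subset\Lambda$, points $y_l$, a radius $\rho<\delta/N$ and a frequency $k$ with $|k-k_0|<\delta$ such that the following holds. The balls $y_l+j+B_{2\rho}$, $j\in\Lambda$, are disjoint and lie in $U+\Lambda$. For the slab obtained from $\varepsilon_0$ by filling the balls $y_l+j+B_\rho$ with $\varepsilon_{\rm in}$:

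1. There is a real $\Lambda'$-periodic solution $u_0\ne0$ of (1), square integrable over a period, with no channels $m\in\Lambda'^*$ satisfying $|m|\le k$.
2. No nonzero $\Lambda'$-Bloch wave at frequency $k$ is orthogonal to all the fields
$$g_{l,C}=k\,a\,L_C\Big(\frac{x-y_l}{\rho}\Big)u_0.$$

*Proof.* Shrink $U$ so that it lies in one period cell. By Lemma 2(b), after changing $k_0$ by less than $\delta/2$, we may assume that the guided mode has $\beta_0\in\mathbb Q\Lambda^*$. Choose $\Lambda'$ so that $e^{i\beta_0\cdot j}=1$ on $\Lambda'$. Let $Y\supset U$ now denote a cell of $\Lambda'$.

Let $\mathcal S$ be the set of all $\Lambda'$-Bloch waves for $(\varepsilon_0,k_0)$, with any quasimomentum, of norm $1$ in $L^2(Y)$. By Lemma 1, $\mathcal S$ is compact. By interior regularity, evaluation at a point of $U$ is continuous on $\mathcal S$.

The electric part of each element of $\mathcal S$ is analytic on $U$. By unique continuation it is not identically zero there. So for any two elements of $\mathcal S$ there is a point of $U$ at which both electric fields are nonzero. By compactness of $\mathcal S\times\mathcal S$, finitely many distinct points $y_1,\dots,y_N$ serve for all pairs.

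Insert balls of radius $\rho_n\to0$ at $y_l+\Lambda$. By Lemma 2(b), the resulting slabs have guided modes at $(\beta_0,k_n)$ with $k_n\to k_0$. Let $u_n$ be a nonzero real or imaginary part of this mode, normalized in $L^2(Y)$. Its channels lie in $\pm\beta_0+\Lambda^*$, so it has property 1.

Suppose property 2 fails for infinitely many $n$, with normalized Bloch waves $W_n$. By Lemma 1, along a subsequence $u_n$ and $W_n$ converge to elements of $\mathcal S$, with electric parts $E$ and $E'$. Lemma 3 gives
$$E(y_l)\cdot C\,\overline{E'(y_l)}=0$$
for every $l$ and every symmetric traceless $C$.

Thus the symmetric part of $E(y_l)\otimes\overline{E'(y_l)}$ is a multiple of $I_3$. It has rank at most two, so it is zero. Hence for every $l$ one of $E(y_l)$, $E'(y_l)$ vanishes. This contradicts the choice of the points. So any sufficiently large $n$ will do. ∎

In §§4–5 we fix this slab and $k$, and write $\Lambda$ for $\Lambda'$. Letting $C$ run through a basis gives a list $g=(g_1,\dots,g_{5N})$ of real fields in $L^2(Y)$.

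## 4. Solving Maxwell's equations without radiating

Let $I(w)<\infty$. By concavity, $w$ is subadditive and $w(t)/t$ is nonincreasing. Since $I(w)<\infty$, $w(t)/t\to0$. Put
$$\omega(t)=(1+t)^2e^{w(t)}.$$
For a Banach space $X$, let $\mathcal A(X)$ be the space of functions $\sum_{j\in\Lambda}x_je^{-i\beta\cdot j}$ on the torus $\mathbb R^2/\Lambda^*$ with $\sum\|x_j\|\,\omega(|j|)<\infty$.

We use the Beurling–Domar theorem [18]. Since $\sum_nn^{-2}\log\omega(n|j|)<\infty$ for every $j$, it says that $\mathcal A=\mathcal A(\mathbb C)$ is a regular Banach algebra whose characters are the points of the torus. In particular, $\mathcal A$ contains partitions of unity subordinate to any open cover.

**Lemma 5.** Let $S$ be an $X$-valued function analytic near $\beta_*$. Then $\psi S\in\mathcal A(X)$ for every $\psi\in\mathcal A$ supported sufficiently near $\beta_*$.

*Proof.* Let $j_1,j_2$ be a basis of $\Lambda$. The functions $s_i=\sin(j_i\cdot(\beta-\beta_*))$ lie in $\mathcal A$ and are local coordinates. For some $r>0$ we can write $S=\sum_\alpha S_\alpha s^\alpha$ with $\|S_\alpha\|\lesssim(3r)^{-|\alpha|}$. Let $\mathcal K$ be a compact neighbourhood of $\beta_*$ on which this expansion holds and $|s_i|\le r$.

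Consider the quotient of $\mathcal A$ by the ideal of functions vanishing on $\mathcal K$. By regularity, its characters are the points of $\mathcal K$. The spectral radius formula then bounds the quotient norm of $s^\alpha$ by a constant times $(2r)^{|\alpha|}$.

If $\psi$ is supported in $\mathcal K$, it annihilates the ideal. So $\|\psi s^\alpha\|_{\mathcal A}\lesssim(2r)^{|\alpha|}$, and $\sum S_\alpha\psi s^\alpha$ converges in $\mathcal A(X)$. ∎

Write $\|v\|_j=\|e^{\gamma|z|}v\|_{L^2(Z+j)}$. For a sequence $t=(t_j)$ in $\mathbb R^{5N}$, write $t*g=\sum_jt_j\cdot g(\cdot-j)$.

**Proposition 6.** There are $\gamma>0$ and numbers $r_j$ with $\sum r_j\omega(|j|)<\infty$ such that the following holds. To each real $F\in L^2(Y)$, extended by zero to $\mathbb R^3$, one can linearly assign real $v$ and $t$ with
$$(M-ka)v=F+t*g,\qquad\|v\|_j+|t_j|\le r_j\|F\|_{L^2}.\tag{6}$$

*Proof.* Fix $\beta_*$ and put $J=\{m:|\beta_*+m|\le k\}$. For $\beta$ near $\beta_*$ consider
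$$\mathcal L_\beta(f,t)=(f-kbGf-t\cdot g,\ Tf).$$
This is an analytic Fredholm family from $L^2(Y)\times\mathbb C^{5N}$ to $L^2(Y)\times\mathbb C^{4|J|}$.

*Step 1: $\mathcal L_{\beta_*}$ is onto.* Its range is closed. Let $(W,c')$ be orthogonal to the range. Then $W$ is orthogonal to every $g_i$, and
$$\langle f-kbGf,W\rangle+\langle Tf,c'\rangle=0\qquad\text{for all }f.\tag{7}$$

First take $f=(M-k)\phi$, with $\phi$ smooth, quasiperiodic, and vanishing near and beyond $z=\pm h$. Then $Gf=\phi$ and $Tf=0$. So (7) gives $(M-ka)W=0$ in the layer.

Next take $f$ with no channels in $J$. On these channels $G$ is self-adjoint and $T$ vanishes. So (7) shows that $W-kGbW$ has channels only in $J$. This difference is annihilated by $M-k$, so it equals $\Phi c$ for some $c$.

By (G3), $W$ is a Bloch wave. By Proposition 4, $W=0$.

Finally, $T$ is onto: take $f=(M-k)(\vartheta\Phi c)$, where $\vartheta(z)$ is $0$ near $-h$ and $1$ near $h$. Hence $c'=0$.

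*Step 2: local solutions.* Let $\mathcal R_*$ be a bounded right inverse of $\mathcal L_{\beta_*}$. Near $\beta_*$ put
$$(f_\beta,t_\beta)=\mathcal R_*(\mathcal L_\beta\mathcal R_*)^{-1}(F,0),\qquad v_\beta=G^\circ f_\beta=Gf_\beta.$$
Then $v_\beta$ is $\beta$-quasiperiodic and
$$(M-ka)v_\beta=F+t_\beta\cdot g,\tag{8}$$
with the right side extended quasiperiodically. By (G1), the operator $F\mapsto(v_\beta,t_\beta)\in X_\gamma\times\mathbb C^{5N}$ is analytic in $\beta$.

*Step 3: gluing.* Cover the torus by finitely many small neighbourhoods of this kind, and take the least $\gamma$. Combine the local solutions using a partition of unity in $\mathcal A$. Equation (8) is preserved. By Lemma 5, the resulting operator-valued function has Fourier coefficients whose norms $r_j$ satisfy $\sum r_j\omega(|j|)<\infty$.

Let $v$ be the average of $v_\beta$ over the torus, and let $t_j$ be the average of $e^{i\beta\cdot j}t_\beta$. The restriction of $v(\cdot+j)$ to $Z$ is the $j$-th Fourier coefficient of $v_\beta$. Averaging (8) therefore gives (6). The equation has real coefficients, so we may take real parts. ∎

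## 5. Proof of Theorem 1

**The envelope.** For a large parameter $R\ge1$ put
$$A_j=e^{-w(R+|j|)},\qquad d_j=\frac{w(R+|j|)}{R+|j|}\le d_0.$$
Then $d_0\to0$ as $R\to\infty$. Implied constants below do not depend on $R$.

Let $n=|i-j|$. Subadditivity gives $A_i\le e^{w(n)}A_j$. Monotonicity of $w(t)$ and of $w(t)/t$ gives $d_i\le(1+n)d_j$. Concavity gives $|\log A_i-\log A_j|\le n\max(d_i,d_j)$. Consequently
$$A_id_i\le\omega(n)A_jd_j,\qquad|A_i-A_j|\le\omega(n)A_jd_j.\tag{9}$$

**An approximate mode.** Put $J=\{m:|m|\le k\}$ and $f=(M-k)u_0=kbu_0$. The field $f$ is supported in the layer and has no channels in $J$. For $\beta$ near $0$ let
$$\Gamma_\beta=G_\beta(e^{i\beta\cdot x'}f).$$
Decreasing $\gamma$ if necessary, $\Gamma_\beta$ is analytic in $X_\gamma$, and $\Gamma_0=u_0$. The field $(M-ka)\Gamma_\beta=e^{i\beta\cdot x'}f-kb\Gamma_\beta$ is also analytic in $\beta$. It is supported in the layer and vanishes at $\beta=0$.

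Choose $\psi\in\mathcal A$ supported near $0$ with $\psi(0)=1$. Let $\Gamma$ be the real part of the average of $\psi(\beta)\Gamma_\beta$, and put $D=(M-ka)\Gamma$. Lemma 5 and Fourier inversion at $\beta=0$ give
$$\sum_j(\|\Gamma\|_j+\|D\|_j)\,\omega(|j|)<\infty,\qquad\sum_i\Gamma(\cdot-i)=u_0,\qquad\sum_iD(\cdot-i)=0.$$
Define $u_1=\sum_iA_i\Gamma(\cdot-i)$. For each $j$,
$$u_1-A_ju_0=\sum_i(A_i-A_j)\Gamma(\cdot-i),\qquad(M-ka)u_1=\sum_i(A_i-A_j)D(\cdot-i).$$
So $(M-ka)u_1$ is supported in the layer, and (9) gives
$$\|u_1-A_ju_0\|_j+\|(M-ka)u_1\|_j\lesssim A_jd_j.\tag{10}$$

**The exact mode.** Use the norms
$$\|v\|_*=\sup_j\frac{\|v\|_j}{A_jd_j},\qquad\|t\|_*=\sup_j\frac{|t_j|}{A_jd_j}.$$
Given a real $F$ supported in the layer, apply Proposition 6 to each cell and sum. By (9), this defines a linear map $\mathcal R:F\mapsto(v,t)$ with
$$(M-ka)v=F+t*g,\qquad\|v\|_*+\|t\|_*\lesssim\|F\|_*.$$

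Given $t$, let $(C_{j,l})_{l\le N}$ be the matrices whose coordinates in our basis are $t_j/A_j$. Then $|C_{j,l}|\lesssim\|t\|_*d_j$. On each ball $y_l+j+B_{2\rho}$ put
$$\Theta^t(x)=\Theta_{C_{j,l}}\Big(\frac{x-y_l-j}{\rho}\Big),\qquad L^t(x)=L_{C_{j,l}}\Big(\frac{x-y_l-j}{\rho}\Big).$$
Elsewhere put $\Theta^t=I$ and $L^t=0$. By the definition of $g$, we have $t*g=kaL^tA_ju_0$ on $Z+j$.

The equation
$$(M-ka\Theta^t)(u_1+v)=0\tag{11}$$
is therefore equivalent to $(M-ka)v=F(v,t)+t*g$, where on $Z+j$
$$F(v,t)=-(M-ka)u_1+ka(\Theta^t-I)(u_1-A_ju_0+v)+ka(\Theta^t-I-L^t)A_ju_0.$$
This field is real and supported in the layer.

By (10), there is $\lambda$, independent of $R$, such that $\mathcal R$ maps the first term to an element of norm at most $\lambda/2$. Consider the ball $\|v\|_*+\|t\|_*\le\lambda$. There, by (5) and (10), the other two terms are $O(A_jd_j^2)$ in $\|\cdot\|_j$. Their differences at two points of the ball are $O(A_jd_j^2)$ times the distance between the points.

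So in $\|\cdot\|_*$ these two terms have size and Lipschitz constant $O(d_0)$. For large $R$, the map $(v,t)\mapsto\mathcal RF(v,t)$ is a contraction of the ball into itself. Its fixed point solves (11).

The field $\tilde u=u_1+v$ satisfies $\|\tilde u-A_ju_0\|_j\lesssim A_jd_j$. Hence $\tilde u\ne0$ and $\|\tilde u\|_j\lesssim e^{-w(|j|)}$.

**Return to an isotropic medium.** Let $\varphi$ be the diffeomorphism of $\mathbb R^3$ that acts on each ball $y_l+j+B_{2\rho}$ as the rescaled $\varphi_{C_{j,l}}$, and is the identity elsewhere. Equation (11) is the pull-back by $\varphi$ of (1) with coefficient $a\circ\varphi^{-1}$.

Since $\varepsilon_0$ is constant on $U$, this coefficient describes exactly the slab of Theorem 1. (For points $j$ of the original lattice outside the sublattice, set $C_{j,l}=0$.) The push-forward $u$ of $\tilde u$ is a trapped mode with $\|u\|_j\lesssim e^{-w(|j|)}$.

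The bounds on $C_{j,l}$ follow from $|C_{j,l}|\lesssim d_j$. Running the construction with $2w$ in place of $w$ gives the stated weighted $L^2$ bound. ∎

## 6. Proof of Theorem 3

Here we construct the field first and read off the medium, as in [2]. By scaling, assume $k<\pi$. Use cylindrical coordinates $(r,\theta,z)$, and let $\Sigma_j=\{|z-j|<1/2\}$ for $j\in\mathbb Z$. Translations are along the $z$-axis. Lemma 5 and (9) hold for the lattice $\mathbb Z$, with the same proofs.

Choose a smooth function $p_0(r,z)\ge0$, nonzero and even in $z$. Take its support compact, inside $\Sigma_0$ and the given cylinder, and away from the axis. Put $p=p_0e_\theta$. For $\beta$ near $\pi$ we have $|\beta+2\pi m|>k$ for all integers $m$. Hence
$$\Gamma_\beta=k^2(-\Delta-k^2)^{-1}\sum_je^{i\beta j}p(\cdot-j)$$
is well defined and analytic in $H^2(\Sigma_0)$. By rotation and reflection symmetry, it is a function of $(r,z)$ times $e_\theta$.

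Write $\Gamma_\pi=\phi e_\theta$. The function $\phi$ is real, even and antiperiodic in $z$, so it vanishes on $\partial\Sigma_0$. In $\Sigma_0$ it solves
$$(-\Delta+r^{-2}-k^2)\phi=k^2p_0.$$
Testing with the negative part of $\phi$, and using Poincaré's inequality with $k<\pi$, gives $\phi\ge0$. By the strong maximum principle, $\phi>0$ on $\operatorname{supp}p_0$.

Choose $\psi\in\mathcal A$ supported near $\pi$ with $\psi(\pi)=1$. Let $\Gamma$ be the real part of the average of $\psi\Gamma_\beta$. Then
$$\sum_i(-1)^i\Gamma(\cdot-i)=\Gamma_\pi,\qquad(-\Delta-k^2)\Gamma=k^2\sum_j\psi_j\,p(\cdot-j),$$
where the $\psi_j$ are real, $\sum|\psi_j|\omega(|j|)<\infty$ and $\sum(-1)^j\psi_j=1$.

Put $E=\sum_i(-1)^iA_i\Gamma(\cdot-i)$ and $\mathcal P=k^{-2}(-\Delta-k^2)E$. As in (10), on $\Sigma_j$ we have
$$E=(-1)^jA_j\big(\phi(\cdot-j)e_\theta+O(d_j)\big),\qquad\mathcal P=(-1)^jA_j\big(1+O(d_j)\big)p(\cdot-j).$$
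The first error is measured in $H^2(\Sigma_j)$, and hence also uniformly.

For large $R$, define $\varepsilon=1+\mathcal P_\theta/E_\theta$ on the translates of $\operatorname{supp}p_0$, and $\varepsilon=1$ elsewhere. This function is smooth, bounded and at least $1$. Since $E$ is azimuthal and axisymmetric, it is divergence free. So
$$\operatorname{curl}\operatorname{curl}E=-\Delta E=k^2(E+\mathcal P)=k^2\varepsilon E.$$
Thus $(E,k^{-1}\operatorname{curl}E)$ is a trapped mode. Using $2w$ in place of $w$ gives the stated decay. ∎

## 7. Proof of Theorem 2

Both parts use a principle from [8, 9]: the propagating components of an $L^2$ field vanish, and this vanishing spreads to the evanescent components.

### Part (a)

Levinson's theorem [19, Ch. VII] states the following. Let $\mu$ be a finite complex measure on $\mathbb R$ with
$$\int_1^\infty t^{-2}\log|\mu|([t,\infty))\,dt=-\infty.$$
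If $\hat\mu$ vanishes on an interval, then $\mu=0$.

For $|z|>h$, the horizontal Fourier transform of $u$ satisfies $\partial_z^2\hat u=(|\xi|^2-k^2)\hat u$. Square integrability forces $\hat u=0$ for $|\xi|<k$.

For almost every such $z$, the Cauchy–Schwarz inequality gives $e^{w(|x'|)/2}u(\cdot,z)\in L^1(\mathbb R^2)$. Project the measure $u(x',z)\,dx'$ onto any line through the origin. The image has tails $O(e^{-w(t)/2})$, and its Fourier transform vanishes on $(-k,k)$. By Levinson's theorem it is zero. So $\hat u(\cdot,z)$ vanishes on every line through the origin. ∎

### Part (b)

Let $a_0$ correspond to $\varepsilon_0$, put $b=a_0-I$, and use a common $h$ for both slabs. Then
$$(M-ka_0)u=F:=k(a-a_0)u.$$
We use only that $F$ is supported in the layer and decays exponentially in $L^2$.

Take the Floquet transform $u_\beta=\sum_ju(\cdot+j)e^{-i\beta\cdot j}$. For almost every $\beta$ it lies in $L^2(Z)$ and solves $(M-ka_0)u_\beta=F_\beta$. The function $F_\beta\in L^2(Y)$ is holomorphic near $\mathbb R^2$.

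For $\beta\in O_J$, let $\mathcal N_J(\beta)$ be the space of pairs $(v,t)\in L^2(Z)\times\mathbb C$ such that:

- $v$ is $\beta$-quasiperiodic and $(M-ka_0)v=tF_\beta$;
- the channels of $v$ in $J$ vanish outside the layer.

Writing $v=Gf$ identifies this space with the kernel of the analytic Fredholm family
$$(f,t)\mapsto(f-kbGf-tF_\beta,\ Tf).$$

We use a standard fact. For an analytic Fredholm family, the condition $\dim\ker\ge d$ is locally the vanishing of finitely many analytic minors. So on a connected domain it holds either on a null set or everywhere. On a complex polydisc, it holds everywhere once it holds on a nonempty open set of real points.

Fix a disc $B\subset\mathbb R^2$ that meets none of the circles $|\beta+m|=k$. Let $J_0$ be the set of $m$ with $|\beta+m|<k$ on $B$. Square integrability gives $(u_\beta,1)\in\mathcal N_{J_0}(\beta)$ for almost every $\beta\in B$. Let $d=\min_B\dim\mathcal N_{J_0}$. This minimum is attained almost everywhere in $B$.

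Call a finite set $J\supset J_0$ **good** if $\dim\mathcal N_J\ge d$ on the component of $O_J$ containing $B$. The set $J_0$ is good.

If $J$ is good, then $\mathcal N_J=\mathcal N_{J_0}$ almost everywhere in $B$, because $\mathcal N_J\subset\mathcal N_{J_0}$. So the channels of $u_\beta$ in $J$ vanish outside the layer for almost every $\beta\in B$. Since $B$ is arbitrary, it suffices to show that every $m_*\in\Lambda^*$ belongs to a good set.

Choose a segment from $B$ into the disc $|\beta+m_*|<k$ that is transversal to the circles and avoids their intersection points. Suppose $J$ is good and $m_*\notin J$. The segment first leaves $O_J$ at a point $\beta_c$ on a single circle $|\beta+m|=k$, with $m\notin J$.

We show that $J'=J\cup\{m\}$ is good. Only finitely many circles meet the segment, so repeating this step eventually adds $m_*$.

Near $\beta_c$ write
$$\beta+m=\xi=\sqrt{k^2+q^2}\,(\cos\theta,\sin\theta),$$
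with $(\theta,q)$ in a small complex polydisc about $(\theta_c,0)$. Let $\Psi^\pm c$, for $c\in\mathbb C^2$, be the vacuum plane waves with wave vector $\kappa^\pm=(\xi,\pm iq)$. We use the polarization basis $e_\theta$, $\kappa^\pm\times e_\theta$, where $e_\theta=(-\sin\theta,\cos\theta,0)$. These waves are holomorphic in $(\theta,q)$.

With $G,T$ taken relative to $J'$, let $\widetilde{\mathcal N}(\theta,q)$ be the space of $(f,t,c^-,c^+)$ satisfying
$$f-kb(Gf+\Psi^-c^-)=tF_\beta,\qquad Tf+\tau(\Psi^-c^-)(h)=\tau(\Psi^+c^+)(h).$$
Here $\tau(\cdot)(h)$ denotes the tangential data at $z=h$ in the channels $J'$. This is the kernel of a holomorphic Fredholm family. Through $v=Gf+\Psi^-c^-$, it describes the solutions of $(M-ka_0)v=tF_\beta$ that behave as follows outside the layer:

- the channels in $J$ vanish;
- channel $m$ is proportional to $e^{-q|z|}$ on each side;
- all other channels decay.

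For real $\theta$ and $q>0$, this space is $\mathcal N_J(\beta)$, and $\beta$ lies in the component of $O_J$ containing $B$. Its dimension is therefore at least $d$ there, and hence on the whole polydisc.

Now take $\theta$ real and $q=-ip$ with $p>0$. Then $\beta$ is real and $|\beta+m|<k$. For almost every such $\beta$, the solution $u_\beta\in L^2(Z)$ exists, and its channel $m$ vanishes outside the layer.

Given an element of $\widetilde{\mathcal N}$, put $(E,H)=v-tu_\beta$. This solves the homogeneous equation. Outside the layer it is the sum of an $L^2$ field and of plane waves $E^\pm e^{i\xi\cdot x'+ip|z|}$ in channel $m$.

Since $\operatorname{div}(E\times\overline H)=k|H|^2-k\varepsilon_0|E|^2$ is real, the flux $\operatorname{Im}\int_Q(E\times\overline H)_3\,dx'$ does not depend on $z$. Letting $z\to\pm\infty$ gives
$$-p|E^+|^2=p|E^-|^2.$$
Thus $c^\pm=0$, and $(v,t)\in\mathcal N_{J'}(\beta)$.

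So $\dim\mathcal N_{J'}\ge d$ on a set of positive measure near $\beta_c$. This point lies in the component of $O_{J'}$ containing $B$. Hence $J'$ is good. ∎

**Remark.** After pulling back as in (11), the same proof applies to exponentially decaying deformations of a periodic slab. So for piecewise homogeneous media, the matrices $C_{j,l}$ in Theorem 1 cannot decay exponentially.
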